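\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{\bf Example}

\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Ramanujan's formulae for $1/\pi$: A~proof~by~reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the limit theorem behind the translation method of Guillera and Zudilin, and of the six series of Ramanujan for $1/\pi$ that they establish. A change of variable makes the hypergeometric equation symmetric under a reflection, and a series for $1/\pi$ appears as the value of a constant Wronskian at the fixed point. No transformation formula is assumed, and the computations involve polynomials of degree at most eight.
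\end{abstract}

\maketitle

\begin{flushright}
\begin{minipage}{10.5cm}\footnotesize
Why, it's a Looking-glass book, of course! And if I hold it up to a glass, the words will all go the right way again.
\begin{center}
\textsc{L.~Carroll}, \emph{Through the Looking-Glass}
\end{center}
\end{minipage}
\end{flushright}

\section{Introduction}
\label{s1}

Throughout, $(s)_n=s(s+1)\dotsb(s+n-1)$ and $\theta_x=x\,\d/\d x$.

\smallskip
Ramanujan's paper \cite{Ra} contains, under the numbers (28), (29), (34), (36), (41) and (42), the formulae
\begin{align}
\label{R1}
\sum_{n=0}^{\infty}\frac{(\frac12)_n^3}{n!^3}\,(1+6n)\,\frac1{4^n}&=\frac4\pi,
\\
\label{R2}
\sum_{n=0}^{\infty}\frac{(\frac12)_n^3}{n!^3}\,(5+42n)\,\frac1{64^n}&=\frac{16}\pi,
\displaybreak[2]\\
\label{R3}
\sum_{n=0}^{\infty}\frac{(\frac12)_n(\frac16)_n(\frac56)_n}{n!^3}\,(8+133n)\biggl(\frac4{85}\biggr)^{3n}&=\frac{85\sqrt{255}}{54\pi},
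\displaybreak[2]\\
\label{R4}
\sum_{n=0}^{\infty}\frac{(\frac12)_n(\frac14)_n(\frac34)_n}{n!^3}\,(3+28n)\biggl(-\frac1{48}\biggr)^n&=\frac{16}{\pi\sqrt3},
\displaybreak[2]\\
\label{R5}
\sum_{n=0}^{\infty}\frac{(\frac12)_n(\frac14)_n(\frac34)_n}{n!^3}\,(1+10n)\,\frac1{3^{4n}}&=\frac{9\sqrt2}{4\pi},
\\
\label{R6}
\sum_{n=0}^{\infty}\frac{(\frac12)_n(\frac14)_n(\frac34)_n}{n!^3}\,(3+40n)\,\frac1{7^{4n}}&=\frac{49\sqrt3}{9\pi}.
\end{align}

The standard proofs of such identities rest on modular functions \cite{Bo,Chud}. Guillera and Zudilin \cite{GZ} found a way to avoid them. Their main result consists of a limit formula at the singular point $x=1$ (Theorem~\ref{th1}, both there and here) and the derivation of \eqref{R1}--\eqref{R6} by ``translating'' limits of this kind along algebraic transformations. That derivation uses five transformations taken from the literature, the Barnes integral, and the asymptotics of two sequences of binomial sums. For \eqref{R5}, for instance, it needs the asymptotics of $\sum_j\binom nj^4$ and a transformation whose argument has degree~24.

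There are two other elementary approaches. The Wilf--Zeilberger (WZ) method and its variants give short computer-certified proofs of \eqref{R1}--\eqref{R4} \cite{Gu1,Gu2,Gu4}, and \eqref{R6} can be translated from a series provable in this way \cite{Zu}; we know of no WZ proof of \eqref{R5}. The approach closest to ours is that of Wan \cite{Wan} and Guillera \cite{Gu3}, who combine Clausen's formula and Legendre's relation with a modular transformation that has to be supplied in advance. Thus the proof of \eqref{R5} in \cite{Gu3} starts from a transformation of degree~5 quoted from \cite{Co}. The recent work \cite{FR} also relies on modular transformations.

The purpose of this note is to prove Theorem~\ref{th1} and all six identities from scratch. The only special facts we assume are the binomial series and Euler's product for the sine. We keep from \cite{Wan,Gu3} the idea that $1/\pi$ comes from a Wronskian, which is what Legendre's relation expresses. The simplification is that no identity between hypergeometric functions has to be known beforehand. It is enough to see that one rational function, the coefficient of a differential equation, is unchanged by $h\mapsto c^2/h$. For \eqref{R5} this function is
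$$
\frac{h(1+21h+25h^2)}{(1+6h+25h^2)^2},
$$
and the series is read off at $h=1/5$.

Section~\ref{s2} contains the limit theorem and the reflection argument. In Section~\ref{s3} the latter gives \eqref{R1}, \eqref{R3} and \eqref{R5} directly. In Section~\ref{s4} we reach \eqref{R2}, \eqref{R4} and \eqref{R6} by the translations chosen in \cite{GZ}, proving the transformations along the way. Section~\ref{s5} comments on the origin of the symmetry and on the scope of the proof.

\section{Limits and reflections}
\label{s2}

For $0<s<1$ put
$$
\sigma=s(1-s),\quad \gamma_s=\frac{\sin\pi s}\pi,\quad
a_n=\frac{(s)_n(1-s)_n}{n!^2},\quad
F_s(x)=\sum_{n=0}^\infty\frac{(\frac12)_n}{n!}\,a_nx^n.
$$
Straight from the definition,
\begin{equation}
\label{rec}
(n+1)a_{n+1}-na_n=\frac{\sigma a_n}{n+1}
\qquad\text{and}\qquad
(n+s)a_n=s\prod_{j=1}^n\biggl(1-\frac{s^2}{j^2}\biggr).
\end{equation}
By Euler's product, $(n+s)a_n$ decreases to $\gamma_s$, and then $na_n$ increases to $\gamma_s$. This gives the Wallis-type inequalities
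\begin{equation}
\label{wallis}
\Bigl(1-\frac1{n+1}\Bigr)\gamma_s\le na_n\le\gamma_s\qquad(n\ge0).
\end{equation}

The limit in the next theorem is proved in \cite{GZ} by an argument of A.~Mellit, who compares the series with that of $(1-x)^{-1/2}$. We make the same comparison. Using \eqref{wallis} in place of the Stolz--Ces\`aro theorem removes the interchange of limits and gives an error bound.

\begin{theorem}
\label{th1}
Let $m\ge1$, let $s_1,\dots,s_m\in(0,1)$ and put $\gamma=\gamma_{s_1}\dotsb\gamma_{s_m}$. For $0\le x<1$, the function
$$
S(x)=\sqrt{1-x}\,\sum_{n=0}^\infty\frac{(\frac12)_n(s_1)_n(1-s_1)_n\dotsb(s_m)_n(1-s_m)_n}{n!^{2m+1}}\,n^mx^n
$$
satisfies $(1-2m\sqrt{1-x})\gamma\le S(x)\le\gamma$. In particular, $S(x)\to\gamma$ as $x\to1^-$.
\end{theorem}

\begin{proof}
By \eqref{wallis} and Bernoulli's inequality, the product of the numbers $na_n$ for $s=s_1,\dots,s_m$ lies between $(1-\frac m{n+1})\gamma$ and $\gamma$. Multiply by the weights $\sqrt{1-x}\,(\frac12)_nx^n/n!$, whose sum is~1, add over $n$, and use
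\[
\sum_{n=0}^\infty\frac{(\frac12)_n}{n!}\,\frac{x^n}{n+1}\le\int_0^1\frac{\d v}{\sqrt{1-v}}=2.
\qedhere
\]
\end{proof}

The recurrence in \eqref{rec} also supplies our differential equation. For real $t$ define
$$
u(t)=\sum_{n=0}^\infty a_nz^n,\qquad\text{where}\quad z=\frac1{1+e^{-t}}.
$$
Since $\d z/\d t=z(1-z)$, we have
$$
u'(t)=\sum_{n=0}^\infty\bigl((n+1)a_{n+1}-na_n\bigr)z^{n+1}
=\sigma\sum_{n=0}^\infty\frac{a_nz^{n+1}}{n+1}.
$$
The first sum has positive terms and telescopes to $\gamma_s$ at $z=1$. Hence
\begin{equation}
\label{ends}
u'\to\gamma_s\quad\text{as $t\to+\infty$};\qquad
u\to1,\quad u'=O(e^t)\quad\text{as $t\to-\infty$}.
\end{equation}
Differentiating the second sum gives $u''=\frac14\sigma xu$, where $x=4z(1-z)=\sech^2(t/2)$.

For $t<0$ we have $z=(1-\sqrt{1-x})/2$, so $u(t)=f_s(x)$ with $f_s$ analytic in $|x|<1$, and $\d/\d t$ becomes $D=\sqrt{1-x}\,\theta_x$. Therefore
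\begin{equation}
\label{ode}
D^2f_s=\tfrac14\sigma xf_s,\qquad\text{that is,}\qquad
\theta_x^2f_s=x\bigl(\theta_x^2+\tfrac12\theta_x+\tfrac14\sigma\bigr)f_s.
\end{equation}
This equation continues $f_s$ analytically to all real $x<1$, and it determines a power series solution from its constant term. It also implies that $w=f_s^2$ satisfies $D^3w=\sigma xDw+\frac12\sigma(Dx)w$, or, after division by $\sqrt{1-x}$,
$$
\theta_x^3w=x(\theta_x+\tfrac12)(\theta_x+s)(\theta_x+1-s)w.
$$
This is the recurrence for the coefficients of $F_s$. We have recovered, in the classical way, Clausen's formula $F_s=f_s^2$, and we use it to define $F_s(x)$ for all $x<1$.

We change variables in \eqref{ode} by Liouville's substitution.

\begin{lemma}
\label{lem}
Let $x<1$ and $M>0$ be smooth functions of a real variable such that
\begin{equation}
\label{pair}
x'=Mx\sqrt{1-x}.
\end{equation}
Then $y=f_s(x)/\sqrt M$ satisfies $y''=qy$, where
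\begin{equation}
\label{pot}
q=\tfrac14\sigma xM^2+L^2+L',\qquad L=-\frac{M'}{2M}.
\end{equation}
\end{lemma}

\begin{proof}
For $v=f_s(x)$ we have $v'=M\,Df_s$, so $v''+2Lv'=\frac14\sigma xM^2v$ by \eqref{ode}. Since $(M^{-1/2})'=LM^{-1/2}$, we get $y''=M^{-1/2}\bigl(v''+2Lv'+(L^2+L')v\bigr)=qy$.
\end{proof}

We call $q$ the \emph{potential} of the pair $(x,M)$. When $x$ and $M$ are given as functions of $h>0$, the real variable is $\log h$, so that the prime in the lemma means $\theta=\theta_h$.

\begin{theorem}
\label{th2}
Let $x(h)$ and $M(h)^2$ be real rational functions, with $M$ positive and finite on $0\le h\le\infty$, $M(0)=N\ge1$ and $M(\infty)=1$. Suppose that $0<x<1$ and \eqref{pair} hold near a point $c>0$, and that the potential satisfies $q(c^2/h)=q(h)$. Then, at $h=c$,
\begin{equation}
\label{main}
\sum_{n=0}^\infty\frac{(\frac12)_n(s)_n(1-s)_n}{n!^3}\Bigl(2L+\frac{\theta x}x\,n\Bigr)x^n
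=\frac M{\sqrt N}\,\frac{\sin\pi s}\pi.
\end{equation}
\end{theorem}

\begin{proof}
Near $c$ write $x(h)=\sech^2(t(h)/2)$ with $t(h)<0$. Then \eqref{pair} says that $\theta t=M$, and this equation extends $t(h)$ analytically to all $h>0$. The function $y=u(t(h))/\sqrt M$ is positive and analytic. By Lemma~\ref{lem} it satisfies $\theta^2y=qy$ near $c$, hence for all $h>0$. By the symmetry of $q$, so does $y(c^2/h)$. The Wronskian of the two solutions,
$$
W=y(c^2/h)\,(\theta y)(h)+y(h)\,(\theta y)(c^2/h),
$$
is therefore constant.

We compute $W$ from \eqref{ends} and $\theta y=\sqrt M\,u'(t)+Ly$. As $h\to0$ we have $t=N\log h+O(1)$ and $L=O(h)$, so $y\to1/\sqrt N$ and $\theta y=O(h)$. As $h\to\infty$ we have $t=\log h+O(1)$ and $L=O(1/h)$, so $y=O(\log h)$ and $\theta y\to\gamma_s$. Letting $h\to\infty$ in $W$ gives $W=\gamma_s/\sqrt N$.

At $h=c$, on the other hand, $W=\theta(y^2)=\theta\bigl(F_s(x)/M\bigr)$. This is the left-hand side of \eqref{main} divided by $M$.
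\end{proof}

\section{Examples of symmetric potentials}
\label{s3}

Each pair $(x,M)$ below is built from two polynomials $A$ and $Q$ with positive coefficients, and the conditions on $M$ in Theorem~\ref{th2} are evident. With $R=AQ$ and $L=K/R$, formula \eqref{pot} reads
\begin{equation}
\label{calc}
R^2q=\tfrac14\sigma xM^2R^2+K^2+(R\,\theta K-K\,\theta R),
\end{equation}
and we list the three terms in this order. The potential always turns out to be a constant multiple of $hP_1/P_2^2$, where $P_i=1+\beta_ih+h^2/c^2$. It is then invariant under $h\mapsto c^2/h$, because each $P_i/h$ is.

\begin{example}
\label{ex1}
Take $s=\frac12$, $N=3$ and
$$
A=1+h,\qquad Q=1+9h,\qquad x=\frac{64h^3}{A^3Q},\qquad M=3\sqrt{\frac AQ}.
$$
Then $\theta x/x=3B/R$ with $B=1+6h-3h^2$, and $A^3Q-64h^3=B^2$. So \eqref{pair} holds where $B>0$. Next, $K=2h$, and \eqref{calc} gives
$$
R^2q=36h^3+4h^2+(2h-18h^3),\qquad q=\frac{2h(1+2h+9h^2)}{(1+10h+9h^2)^2}.
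$$
At $c=1/3$ we find $x=1/4$, $2L=1/4$, $\theta x/x=3/2$ and $M=\sqrt3$. Thus \eqref{main} is identity~\eqref{R1}.
\qed
\end{example}

\begin{example}
\label{ex2}
Take $s=\frac14$, $N=5$ and
$$
A=1+h,\qquad Q=1+6h+25h^2,\qquad x=\frac{256h^5}{A^4Q},\qquad M=\frac{5A}{\sqrt Q}.
$$
Then $\theta x/x=5B/R$ with $B=1+5h+15h^2-5h^3$, and \eqref{pair} holds where $B>0$, because
$$
A^4Q-256h^5=1+10h+55h^2+140h^3+175h^4-150h^5+25h^6=B^2.
$$
Here $R=1+7h+31h^2+25h^3$ and $K=h+11h^2$, so
\begin{align*}
R^2q&=300h^5+(h^2+22h^3+121h^4)+(h+22h^2+46h^3-50h^4-275h^5)\\
&=hA^2(1+21h+25h^2).
\end{align*}
Hence $q=h(1+21h+25h^2)/Q^2$. At $c=1/5$ we find $x=1/81$, $2L=1/3$, $\theta x/x=10/3$ and $M=3\sqrt5/2$. Thus \eqref{main} is identity~\eqref{R5}.
\qed
\end{example}

\begin{example}
\label{ex3}
Take $s=\frac16$, $N=7$ and
$$
A=1+5h+h^2,\qquad Q=1+13h+49h^2,\qquad x=\frac{1728h^7}{A^3Q},\qquad M=7\sqrt{\frac AQ}.
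$$
Then $\theta x/x=7B/R$ with $B=1+14h+63h^2+70h^3-7h^4$, and \eqref{pair} holds where $B>0$, because
\begin{align*}
A^3Q-1728h^7&=1+28h+322h^2+1904h^3+5915h^4\\
&\qquad+8624h^5+4018h^6-980h^7+49h^8=B^2.
\end{align*}
Here $R=1+18h+115h^2+258h^3+49h^4$ and $K=2h+24h^2+58h^3$, so
\begin{align*}
R^2q&=2940h^7+(4h^2+96h^3+808h^4+2784h^5+3364h^6)\\
&\qquad+(2h+48h^2+376h^3+1056h^4+184h^5-2352h^6-2842h^7)\\
&=2hA^2(1+16h+49h^2).
\end{align*}
Hence $q=2h(1+16h+49h^2)/Q^2$. At $c=1/7$ we find $x=(4/85)^3$, $2L=24/85$, $\theta x/x=399/85$ and $M/\sqrt7=\sqrt{255}/9$. Thus \eqref{main} is identity~\eqref{R3}.
\qed
\end{example}

\section{Three translations}
\label{s4}

The remaining identities come from transformations due to Bailey, Whipple (see \cite{GS} for both) and Rogers \cite{Ro}. Each of these says that two potentials coincide.

\begin{example}
\label{ex4}
Let $\xi=\sech^2(t/2)$ with $t<0$, so that $\xi'=\xi\sqrt{1-\xi}$. We apply Lemma~\ref{lem}, in the variable $t$, to the pair $(X,M)$ with $M=\sqrt{\lambda-\xi}$ in two cases:
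\begin{alignat*}{4}
\lambda&=4,&\qquad s&=\tfrac16,&\qquad X&=\frac{27\xi^2}{(4-\xi)^3},&\qquad 1-X&=\frac{(1-\xi)(8+\xi)^2}{(4-\xi)^3};\\
\lambda&=1,& s&=\tfrac14,& X&=\frac{-4\xi}{(1-\xi)^2},& 1-X&=\frac{(1+\xi)^2}{(1-\xi)^2}.
\end{alignat*}
Condition \eqref{pair} holds, since $\theta_\xi X/X$ is $(8+\xi)/(4-\xi)$ and $(1+\xi)/(1-\xi)$, respectively. In both cases
$$
L=\frac{\xi\sqrt{1-\xi}}{4(\lambda-\xi)},\qquad
L^2+L'=\frac\xi{16}\cdot\frac{4\lambda+(1-6\lambda)\xi+\xi^2}{(\lambda-\xi)^2}.
$$
The term $\frac14\sigma XM^2$ adds $15\xi$, respectively $3\xi-3$, to the last numerator, which then becomes $(\lambda-\xi)^2$. So $q=\xi/16$. This means that $f_s(X)/\sqrt M$, which is analytic at $\xi=0$, solves the equation \eqref{ode} of $f_{1/2}(\xi)$. Comparing constant terms and squaring, we obtain in both cases
\begin{equation}
\label{BW}
F_s(X)=\sqrt{1-\xi/\lambda}\,F_{1/2}(\xi)\qquad(0\le\xi<1).
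\end{equation}

Take $\lambda=4$ and $\xi=1/64$. There $X=(4/85)^3$ and $\theta_X=\frac{85}{171}\theta_\xi$, so
\begin{align*}
(8+133\theta_X)F_{1/6}(X)
&=\frac{\sqrt{255}}{16}\biggl(8+\frac{595}9\Bigl(\theta_\xi-\frac1{510}\Bigr)\biggr)F_{1/2}(\xi)\\
&=\frac{85\sqrt{255}}{54\cdot16}\,(5+42\theta_\xi)F_{1/2}(\xi).
\end{align*}
Hence \eqref{R2} follows from \eqref{R3}.
\qed
\end{example}

\begin{example}
\label{ex5}
In the notation of Section~\ref{s3}, take $s=\frac14$ and
$$
A=1+3h,\qquad Q=1+14h+81h^2,\qquad x=\frac{256h^3}{A^4},\qquad M=\frac{3A}{\sqrt Q}.
$$
From $\theta x/x=3(1-h)/A$ and $A^4-256h^3=(1-h)^2Q$ we get $(\theta x/x)^2=M^2(1-x)$, so \eqref{pair} holds for $0<h<1$. Here $R=1+17h+123h^2+243h^3$ and $K=2h+30h^2$, so
\begin{align*}
R^2q&=108h^3Q+(4h^2+120h^3+900h^4)\\
&\qquad+(2h+60h^2+264h^3-972h^4-7290h^5)\\
&=2hA^2(1+26h+81h^2).
\end{align*}
Hence $q=2h(1+26h+81h^2)/Q^2$ is invariant under $h\mapsto1/(81h)$. This reflection changes $\theta$ into $-\theta$ and carries $(x,M)$ to
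$$
X=\frac{256h}{(1+27h)^4},\qquad \widetilde M=\frac{1+27h}{\sqrt Q}.
$$
So the new pair has the same potential, and it satisfies \eqref{pair} for $0<h<1/81$, where $\theta X>0$. Thus $f_{1/4}(x)M^{-1/2}$ and $f_{1/4}(X)\widetilde M^{-1/2}$ are both power series solutions of $\theta^2y=qy$. Since $q(0)=0$, such a solution is determined by its constant term. It follows that
\begin{equation}
\label{rog}
G(h):=\frac{F_{1/4}(x)}{1+3h}=\frac{F_{1/4}(X)}{1+27h}
\end{equation}
near $h=0$, and by analyticity for $-1/27<h<1/81$. The first expression shows that $G$ is analytic at both ends of this interval.

Now let $h\to(1/81)^-$, so that $X\to1^-$. By Theorem~\ref{th1} with $m=1$,
$$
\theta\bigl((1+27h)G\bigr)=\widetilde M\sqrt{1-X}\,\theta_XF_{1/4}(X)
\to\sqrt{\frac32}\,\gamma_{1/4}=\frac{\sqrt3}{2\pi}.
$$
At $h=1/81$ we have $x=1/7^4$ and $\theta x/x=20/7$, and the left-hand side equals $\frac9{98}(3+40\theta_x)F_{1/4}(x)$. This proves~\eqref{R6}.
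\qed
\end{example}

\begin{example}
\label{ex6}
We keep the notation of Example~\ref{ex5} and turn to the other end of the interval. For $-1/27<h<0$, define $t<0$ by $X=-4\xi/(1-\xi)^2$ with $\xi=\sech^2(t/2)$, and put
$$
\varepsilon=(-X)^{-1/4}=\frac{1+27h}{(-256h)^{1/4}}=-\frac{\tanh(t/2)}{(4\xi)^{1/4}}.
$$
By \eqref{rog} and the case $\lambda=1$ of \eqref{BW},
$$
E:=\frac{F_{1/4}(X)}\varepsilon=(-256h)^{1/4}G(h)=(4\xi)^{1/4}u(t)^2,
$$
where $u$ is taken with $s=\frac12$. The expressions in $h$ are smooth at $h=-1/27$, and those in $t$ are smooth at $t=0$. We compute $\d E/\d\varepsilon$ at $\varepsilon=0$ from each.

At $t=0$ we have $\xi=1$ and $\xi'=0$, while $(u^2)'=1/\pi$ by Theorem~\ref{th1}. Hence $E'=\sqrt2/\pi$ and $\varepsilon'=-1/(2\sqrt2)$, so $\d E/\d\varepsilon=-4/\pi$. At $h=-1/27$, with $\rho=(256/27)^{1/4}$, we have $\theta E=\rho(\theta G+\frac14G)$ and $\theta\varepsilon=-1/\rho$. Consequently
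$$
\theta G+\frac G4=\frac4{\pi\rho^2}=\frac{3\sqrt3}{4\pi}.
$$
At this point $x=-1/48$ and $\theta x/x=7/2$, so the left-hand side equals $\frac9{64}(3+28\theta_x)F_{1/4}(x)$. This proves~\eqref{R4}.
\qed
\end{example}

\section{Conclusion}
\label{s5}

We claim no novelty for the rational functions $x(h)$. Those of Examples~\ref{ex3} and \ref{ex5} occur in the transformations used in \cite{GZ}. All four are covers of the well-studied kind that pull a hypergeometric equation back to an equation with four singular points \cite{Ma,MR}, and in modular language our reflection is a Fricke involution.

The four singular points explain why the computations succeed. If a rational potential vanishes at $0$ and $\infty$, then $q(h)-q(c^2/h)$ vanishes at $0$, $\infty$ and at those of the points $\pm c$ that are not poles. Suppose that $q$ has just two poles, both double, exchanged by the reflection and with equal leading coefficients in the variable $\log h$. Then the difference has four zeros and at most two simple poles, so it is identically zero. This is a familiar symmetry of Heun's equation. The proofs above use only the explicit formulae for $q$.

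The gain over \cite{GZ} is modest for Theorem~\ref{th1}, whose proof was already short, and \eqref{R1}, \eqref{R2} and \eqref{R4} taken one at a time also have short WZ proofs. The real saving is in the list as a whole, and above all in \eqref{R3} and \eqref{R5}: each now follows from Theorem~\ref{th2} and two polynomial identities. The limit at infinity in \cite[Theorem~2]{GZ} was not needed, and we have not revisited the further evaluations given in the examples of that paper. Ramanujan's series with arguments $-1/882^2$ and $1/99^4$, which are not proved in \cite{GZ}, are not proved here either.

\end{document}
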